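\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathbb{E}}

\title{Depth-First Search in Sparse Undirected Graphs:\\
Sublinear Space, Almost Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is shown that a fast depth-first search (DFS) need not spend a bit on every
vertex. For some constant $C$ and every integer $r\ge 2$, a DFS of a read-only
undirected graph with $n$ vertices and $m$ edges can be carried out in
$O((n+m)2^{(\log r)^C})$ expected time with
$O((n+m)/r+2^{(\log r)^C}\log n)$ bits of working memory.
In particular, linear expected time is possible with
$\epsilon(n+m)+O(\log n)$ bits for every fixed $\epsilon>0$.
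Moreover, for some constant $c>0$, every graph with $m\le n2^{(\log n)^c}$ can
be searched in $n^{1+o(1)}$ expected time with $O(n/2^{(\log n)^c})$ bits.
The algorithm never errs, its space bounds hold in the worst case, and it
chooses the order in which neighbors are visited.
Its main ingredient is a family of few disjoint paths whose removal leaves only
small components, and any part of which can be recomputed on demand from a small
portion of the graph.
\end{abstract}

\section{Introduction and Related Work}

During a depth-first search (DFS), a vertex is \emph{white} until it is
discovered, \emph{gray} while it lies on the path from the root to the current
vertex, and \emph{black} afterwards. The search moves to a white neighbor of the
current vertex if there is one. Otherwise it makes the current vertex black and
returns to its parent. In an undirected graph, every way of choosing among the
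white neighbors yields a forest in which each edge of the graph joins an
ancestor to a descendant, and the classical applications rest on this
property~\cite{Tar72}. If the choice is dictated by the order of the adjacency
arrays, the DFS is called \emph{lexicographic}.

Let the input graph have $n$ vertices and $m$ edges and reside in read-only
memory. A DFS must keep track of two things, the gray path and the set of white
vertices. Work on fast space-efficient DFS has concentrated on the former.
Asano et al.~\cite{Asa14} obtained $O(m\log n)$ time with $O(n)$ bits, and
Elmasry, Hagerup and Kammer~\cite{EHK15} obtained linear time with
$O(n\log\log n)$ bits. Linear time with $O(n+m)$ bits was achieved
in~\cite{BCRS18,KKL16}. Hagerup~\cite{Hag18} reduced the latter bound to
$n+(4/5)m+O(\log n)$ bits and showed that $O(n)$ bits suffice for a running time
of $O(n+m\log^* n)$. Choudhari, Gupta and Sharma~\cite{CGS18} gave a randomized
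algorithm that uses $O(m+n\log^* n)$ time and $O(n)$ bits.

All of these algorithms record for every vertex whether it is white, and so they
need at least $n$ bits even on graphs of maximum degree~3. Smaller space bounds
have been obtained by giving up speed or generality.
Izumi and Otachi~\cite{IO20} carry out a lexicographic DFS in sublinear space
and polynomial time in planar graphs and graphs of small treewidth.
Elberfeld, Kammer and Meintrup~\cite{EKM25} need only $o(n)$ bits in addition to
a special encoding of a separable graph. Both results depend on small vertex
separators and do not apply to expanders, for instance. For the related problem
of directed reachability, Barnes et al.~\cite{BBRS98} achieved
$n/2^{\Theta(\sqrt{\log n})}$ bits in polynomial time.

Small vertex separators need not exist, but every graph has a separator that
consists of few \emph{paths}. Such separators are the basis of the parallel DFS
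algorithm of Aggarwal and Anderson~\cite{AA88} and of its descendants in the
parallel~\cite{GGQ23} and streaming~\cite{CFHT20} settings. The latter
algorithms store the separator, which may contain most of the vertices.

\section{New Results and Techniques}

We prove a time-space tradeoff that extends far below one bit per vertex.
Theorem~\ref{thm:main} states that the space can be lowered to essentially
$O((n+m)/r)$ bits at the price of a factor of $2^{(\log r)^{O(1)}}$ in the
running time. The slowdown depends on $r$ alone. For constant $r$ the time is
therefore linear, and both coefficients in the bound $n+(4/5)m$ of~\cite{Hag18}
can be replaced by an arbitrarily small $\epsilon>0$. For growing $r$ we obtain
sublinear space and almost linear time for all sparse undirected graphs.
To our knowledge, no earlier DFS algorithm combines almost linear time with
fewer than $n$ bits, even for graphs of maximum degree~3.

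The result has limits. It concerns undirected graphs, and the search is not
lexicographic (lexicographic DFS is P-complete~\cite{Rei85}). The algorithm is
randomized, although only its running time is affected by chance. The space
bound depends on $m$, so almost linear time with $o(n)$ bits is obtained only if
the average degree is at most $2^{(\log n)^c}$ for a small constant~$c$.
Finally, the constants are large, and we have not tried to optimize them.

Suppose that we are given $N$ disjoint paths of at most $k$ vertices each whose
removal leaves components of at most $k$ vertices. Whenever the search meets one
of the paths, we let it follow the path to the farther end of its white part.
This rule is from~\cite{AA88} and ensures that each path is entered $O(\log k)$
times. We show that $O(\log k)$ bits for each such entry essentially determine
the whole state of the search, including what has happened off the paths.
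As in~\cite{Hag18}, the gray path is retraced with the help of positions in
adjacency arrays rather than names of vertices. As in~\cite{Asa14,IO20}, the
colors of other vertices are inferred by tests of connectivity.

Suitable paths with $N=O(n/k)$ are easy to find, but we cannot store them.
The main work lies in defining slightly more paths in such a way that the path
through a given vertex can be recomputed in time that depends only on~$k$.
In other words, we give a local computation algorithm in the sense
of~\cite{PR07,RTVX11}. Recomputing the pieces of a decomposition instead of
storing them was used for connectivity problems by Ben-David et
al.~\cite{BBF18}. Their pieces are arbitrary connected sets, which is not enough
for a DFS.

Like Aggarwal and Anderson, we begin with one path for each vertex and
repeatedly join paths after discarding some of their initial parts. Their method
relies on minimum-weight matching and tolerates components of $n/2$ vertices.
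We must keep all components small and use a number of rounds that is independent
of~$n$, and we achieve this with two new operations. The first uses two nested
binary searches to find initial parts that can be discarded simultaneously.
It reduces the number of paths, but keeps the components small only with the
help of additional single vertices, which may far outnumber the paths.
The second operation replaces these vertices by much fewer paths.

\section{Preliminaries}

The input graph $G=(V,E)$ is simple and undirected, with $V=\{1,\ldots,n\}$.
The degree and the $i$th neighbor of a vertex are available in constant time.
We use a word RAM with words of $\Theta(\log n)$ bits and access to random bits.
To carry out a DFS means to report, in the order in which they happen, the
discovery of each vertex, together with its parent, and its turning black.
Logarithms are to base~2.

Throughout, $k\ge 16$ is a power of~2 and $t=\log k$. A quantity is called
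\emph{moderate} if it is bounded by $2^{t^{O(1)}}$. All hidden constants are
absolute. We assume that the moderate quantities that occur are $O(n)$; this is
justified in the proof of Theorem~\ref{thm:main}.

A \emph{path system} in a graph is a family $\PP$ of vertex-disjoint paths,
where a single vertex counts as a path. The vertices on these paths are
\emph{covered} and form the set $V(\PP)$. The other vertices are \emph{free},
and the components of the graph induced by them are the \emph{pockets}.
The system is \emph{fine} if every path and every pocket has at most $k$
vertices. Cutting all paths into pieces of at most $k$ vertices increases their
number by at most~$n/k$.

\begin{lemma}\label{lem:split}
Given a graph with nonnegative vertex weights of sum $W$ and a number
$\lambda>0$, we can compute in polynomial time at most $W/\lambda$ disjoint
paths whose removal leaves only components of weight at most~$\lambda$.
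\end{lemma}

\begin{proof}
While some component weighs more than $\lambda$, compute a DFS tree of it,
choose a deepest vertex $v$ whose subtree weighs more than $\lambda$, and remove
the tree path from the root to~$v$. The subtrees of the children of $v$ become
components of weight at most $\lambda$ and are never touched again. Each path
can therefore be charged to a separate vertex set of weight more than~$\lambda$.
\end{proof}

Let $H$ be a graph of maximum degree at most $k$ on a subset of~$V$. Assume that
there is one \emph{public} random bit string and a \emph{private} one for each
vertex, all independent and of moderate length. A \emph{labeling} attaches a
moderate number of words to each vertex. A \emph{step} derives a new labeling
from the current one in such a way that the new label of any given vertex can be
computed deterministically in moderate time from $H$, the random strings and the
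current labels. A \emph{local procedure} is a sequence of $t^{O(1)}$ steps.
Executing a local procedure $t^{O(1)}$ times thus yields another local
procedure. By unfolding the steps recursively, a single final label can be
computed from scratch in moderate time and with a moderate number of words.

We describe local procedures in terms of paths, connected vertex sets and
similar objects. Each object has moderate size and is recorded in the labels of
its vertices. In one step it is influenced only by a moderate number of other
objects, which can be found from it by following edges. Ties are broken by
vertex numbers, so that all vertices of an object arrive at the same decision.
Every random choice uses fresh bits. Unless the choice is called public, the
bits come from a reserved part of the private string of one vertex of the
object concerned.

The private strings cannot be stored, but they can be imitated.

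\begin{lemma}\label{lem:seed}
Suppose that a local procedure marks at most $B$ vertices in expectation.
In moderate time we can draw a seed of a moderate number of words that specifies
values for all random strings, such that each string can be retrieved in
moderate time and the procedure, run with these values, marks at most $B+n/k$
vertices in expectation.
\end{lemma}

\begin{proof}
Let $q$ be a moderate bound on the number of private strings read in the
computation of one label, and let $Q$ be the smallest power of~2 with
$Q\ge q^2k$. The seed consists of the public string, a table of $Q$ independent
random strings and a random function $f:V\to\{1,\ldots,Q\}$ with
$\Pr[f(u)=f(v)]\le 2/Q$ for $u\ne v$. Such a function can be stored in $O(1)$
words and evaluated in constant time~\cite{DHKP97}. Vertex $v$ uses string
number $f(v)$. The computation of a label proceeds exactly as with independent
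strings until it reads the strings of two vertices that collide under~$f$.
In the computation with independent strings, the vertices consulted do not
depend on $f$, so a collision occurs with probability at most $q^2/Q\le 1/k$.
Hence the probability that a given vertex is marked changes by at most~$1/k$.
\end{proof}

We also need the following two known results, on maximal independent
sets~\cite{Lub86,MRSZ11} and on selection in bit sequences~\cite{BH19}.

\begin{lemma}\label{lem:luby}
In a graph of maximum degree at most $D\ge 2$, let every vertex draw a random
priority of $\Theta(\log D)$ bits, with a sufficiently large constant factor.
Select the vertices whose priority is smaller than that of all their neighbors,
and delete them and their neighbors. In expectation, this deletes a constant
fraction of the edges.
\end{lemma}

\begin{lemma}\label{lem:select}
A sequence of $\ell=n^{O(1)}$ bits can be preprocessed in $O(\ell)$ time with
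$O(\ell+\log n)$ bits so that the position of its $j$th \texttt{1} can
subsequently be found in constant time, for every~$j$.
\end{lemma}

\section{Local Path Separators}

In this section $H$ is a graph with at most $n$ vertices and maximum degree at
most~$k$. Our goal is the following theorem.

\begin{theorem}\label{thm:sep}
There is a local procedure that, for all values of the random strings, computes
a fine path system in~$H$. The expected number of its paths is
$(n/k)t^{O(1)}$.
\end{theorem}

\subsection{Replacing Vertices by Paths}

\begin{lemma}\label{lem:cover}
For every given $\Lambda=t^{O(1)}$, $\Lambda\ge 1$, there is a local procedure
that does the following. It is given an induced subgraph $H'$ of $H$ and a set
$S$ of vertices such that every component of $H'-S$ has at most $2k^3$ vertices.
It computes a fine path system in $H'$ whose expected number of paths is at most
$|S|/\Lambda+(n/k)t^{O(1)}$.
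\end{lemma}

\begin{proof}
We remove paths from $H'$ and maintain a partition of the remaining vertices
into connected \emph{clusters} of moderate size. Initially the clusters are the
components of $H'-S$ and the single vertices of~$S$. When vertices are removed
from a cluster, it is replaced by the components of what remains. An edge
between two clusters is a \emph{cross edge}. Every initial cross edge has an
endpoint in $S$, and we fix one such endpoint as its \emph{owner}. New cross
edges never arise. Let $d(s)\le k$ be the current number of cross edges owned
by~$s$.

Let $\lambda$ be the smallest power of~2 with $\lambda\ge 14(t+1)\Lambda$.
A \emph{chain} is a sequence of $\lambda$ distinct clusters in which consecutive
clusters are joined by a cross edge. We execute $t+1$ iterations of the
following four phases.

\begin{enumerate}
\item Give each cross edge with owner $s$ the weight $1/d(s)$, and give each
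vertex the total weight of its incident cross edges. These weights stay fixed
during the iteration, and the vertex weights sum to at most $2|S|$. Apply
Lemma~\ref{lem:split} to each cluster, first with these weights and then with
unit weights, to make every cluster weigh at most $\lambda$ and contain at most
$k$ vertices. This removes at most $2|S|/\lambda+n/k$ paths.

\item Choose $j\in\{1,\ldots,\lambda^2\}$ publicly and uniformly, and carry out
$j$ \emph{packings}. A packing considers the graph whose nodes are the current
chains, two being adjacent if they share a cluster. A cluster has at most $k^2$
neighboring clusters, so this graph has a moderate maximum degree $D$ and at
most $n$ times a moderate number of edges. We apply $t^{O(1)}$ rounds of
Lemma~\ref{lem:luby}, enough to leave at most $n/(k\lambda)$ \emph{undecided}
(not deleted) chains in expectation. The selected chains are disjoint. For each
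of them we remove a path of $H'$ that runs through its clusters in order.

\item Call a cluster \emph{touched} if it belonged to a selected or undecided
chain in the last packing. The untouched clusters contain no chain. Each
component of the graph formed by them and the cross edges between them therefore
has diameter less than $\lambda$ and consists of at most $(k^2+1)^\lambda$
clusters. Merge each such component into one cluster.

\item Remove, as a path of one vertex, every $s\in S$ for which $d(s)$ is more
than half of its value at the beginning of the iteration.
\end{enumerate}

Each iteration at least halves every $d(s)$, so in the end there are no cross
edges. We apply Lemma~\ref{lem:split} once more to reduce the clusters to at
most $k$ vertices and cut all removed paths into pieces of at most $k$ vertices.
This adds at most $2n/k$ paths and yields a fine system.

A path removed for a chain uses $\lambda-1$ cross edges and hence contains at
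least $(\lambda-1)/2\ge\lambda/4$ vertices of~$S$. Altogether there are at most
$4|S|/\lambda$ such paths. The same bound would apply if all $\lambda^2$
packings of an iteration were carried out. Since $j$ is uniform, the last
packing selects at most $4|S|/\lambda^3$ chains in expectation. The expected
number of touched clusters is thus at most $4|S|/\lambda^2+n/k$, and their
expected total weight is at most $4|S|/\lambda+\lambda n/k$. Every cross edge
that survives phase~3 has an endpoint in a touched cluster. A vertex removed in
phase~4 owns surviving cross edges of total weight more than~$1/2$. Phase~4
therefore removes at most $8|S|/\lambda+2\lambda n/k$ vertices in expectation.
In total, the expected number of paths is at most
\[
(10(t+1)+4)\frac{|S|}{\lambda}+\frac nk\,t^{O(1)}
\le\frac{|S|}{\Lambda}+\frac nk\,t^{O(1)}.\qedhere
\]
\end{proof}

\subsection{Linking Paths}

Fix a fine path system $\PP$ in~$H$. A \emph{link} is a path of $H$ whose two
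ends lie on different paths of $\PP$ and whose inner vertices, if any, are free.
We will maintain a growing set $Z$ of \emph{frozen} vertices, which may be
covered or free. A link is \emph{open} if none of its vertices, including its
ends, is frozen.

A \emph{terminal} is a set of vertices on a single path of $\PP$, designated as
either a \emph{source} or a \emph{target}. Different terminals may overlap or
even be equal as sets. The next lemma links sources to targets until few frozen
vertices separate the remaining ones. Its proof combines Menger's theorem with
random sampling as used for matchings in~\cite{II86,LMSV11}.

\begin{lemma}\label{lem:link}
Suppose that there are $U$ sources and that every path of $\PP$ carries at most
one source and at most $2k$ targets. There is a local procedure that works in
$O(t^3)$ rounds and has the following properties.
\begin{itemize}
\item[(a)] Each round produces links with pairwise disjoint sets of inner
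vertices. Each link leads from a source to a target, which it \emph{matches}.
No terminal is matched more than once in the whole procedure.
\item[(b)] In the end no open link leads from an unmatched source to an
unmatched target.
\item[(c)] At most $U+n/k$ vertices are frozen by the procedure, in expectation.
\end{itemize}
\end{lemma}

\begin{proof}
A \emph{channel} is a pocket or an edge between two different paths of~$\PP$.
Every link runs through exactly one channel. A triple $(\sigma,X,\tau)$ is
\emph{live} if $\sigma$ is an unmatched source, $\tau$ is an unmatched target,
and some open link leads from $\sigma$ through the channel $X$ to~$\tau$.
A triple that is not live never becomes live. The \emph{degree} of a terminal is
the number of live triples that contain it. It is at most
$k^2\cdot k^2\cdot 2k\le k^6$, so there are at most $nk^6$ live triples.

A round publicly chooses a threshold $\theta\in\{1,2,4,\ldots,k^6\}$ and a
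\emph{side}, either ``source'' or ``target'', each combination with probability
$\Omega(1/t)$. It also colors the paths of $\PP$ red or blue, independently and
uniformly. A live triple is \emph{eligible} if its source is on a red path, its
target is on a blue path, both have degree less than $2\theta$, and its terminal
on the chosen side has degree at least~$\theta$. Each live triple is eligible
with probability $\Omega(1/t)$. The eligible triples are \emph{sampled}
independently with probability $p=1/(64\theta)$. A sampled triple is \emph{kept}
if it shares no terminal with another sampled triple. Given that it is sampled,
a triple is kept with probability at least $1-4\theta p=15/16$.

If the channel of a kept triple is an edge, we output that edge as a link.
For a pocket $X$, form a graph from $X-Z$ by adding a node for each terminal of
a kept triple with channel~$X$. Join this node to the vertices of $X-Z$ that are
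adjacent to unfrozen vertices of the terminal. Compute a maximum family of
disjoint paths from source nodes to target nodes and output the corresponding
links; the colors ensure that each joins two different paths of~$\PP$.
By Menger's theorem, we can also compute a set $C_X$ that separates the source
nodes from the target nodes and consists of one node from each path in the
family. The terminals in $C_X$ have been matched, and we freeze the vertices
in~$C_X$. Property~(a) holds, and all rounds together freeze at most one vertex
per link, i.e., at most $U$ vertices.

To analyze a round, fix $\theta$, the side and the colors. Let $e_X$ be the
number of eligible triples with channel $X$, and let $\mu_X$ be the number of
links output in~$X$. Let $\kappa_X$ be the number of those $e_X$ triples that
are not live after the round. We claim that
\begin{equation}\label{eq:progress}
\EE[\theta\mu_X+\kappa_X]=\Omega(e_X/t).
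\end{equation}

Suppose first that $pe_X\le 200t$. This always holds if $X$ is an edge, since
then all eligible triples with channel $X$ have the same source. With
probability at least $(1-\exp(-1))\min\{pe_X,1\}$, some triple with channel $X$
is sampled. The first such triple, in a fixed order, is kept with conditional
probability at least $15/16$, and then $\mu_X\ge 1$. Hence
$\EE[\mu_X]\ge pe_X/(400t)$, which gives~\eqref{eq:progress}.

Now suppose that $pe_X>200t$, and put $z=\lfloor pe_X/(200t)\rfloor$.
Consider sets $C$ of at most $z$ elements, each of which is a vertex of $X$ or a
terminal on a path adjacent to~$X$. There are at most $k^4$ such elements and
hence at most $2^{5tz}\le 2^{pe_X/40}$ such sets. Say that $C$ \emph{kills} an
eligible triple $(\sigma,X,\tau)$ if it contains $\sigma$ or $\tau$ or an inner
vertex of every open link from $\sigma$ through $X$ to~$\tau$. Call $C$
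\emph{weak} if it kills fewer than $e_X/2$ of these triples. By a Chernoff
bound, a fixed weak set spares at least $pe_X/4$ sampled triples, except with
probability $\exp(-pe_X/16)$. This holds for all weak sets simultaneously,
except with probability
\[
2^{pe_X/40}\exp(-pe_X/16)<1/4.
\]
The expected number of triples with channel $X$ that are sampled but not kept is
at most $pe_X/16$. By Markov's inequality, the actual number is less than
$pe_X/4$ with probability at least~$3/4$. With probability at least $1/2$,
therefore, every weak set spares a kept triple. But $C_X$ kills all kept triples
with channel~$X$. So in this event either $\mu_X=|C_X|>z$, or $C_X$ is not weak
and $\kappa_X\ge e_X/2$. Both cases give~\eqref{eq:progress}.

Every link matches a different terminal on the chosen side, and that terminal
had degree at least~$\theta$. The number of live triples thus drops by at least
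$\theta\sum_X\mu_X$, and it also drops by at least $\sum_X\kappa_X$.
By~\eqref{eq:progress}, a round removes an expected fraction of $\Omega(1/t^2)$
of the live triples. After $O(t^3)$ rounds, at most $n/k^2$ remain in
expectation. For each of these we freeze all vertices of its source. This
establishes (b) and~(c).
\end{proof}

\subsection{Joining Paths}

\begin{lemma}\label{lem:join}
There are a number $R=O(t^6)$ and a local procedure that, given a fine path
system $\PP$ with $N$ paths, computes a path system $\PP'$ and a set $S$ of
vertices outside $V(\PP')$ such that
\begin{itemize}
\item[(a)] every component of $H-V(\PP')-S$ has at most $2k^3$ vertices;
\item[(b)] $\EE|\PP'|\le(1-1/(32R))N$;
\item[(c)] $\EE|S|=O(t^3(N+n/k))$.
\end{itemize}
\end{lemma}

\begin{proof}
The system $\PP$ is left unchanged until the last part of the proof, and links
and free vertices are understood with respect to it. Orient each $P\in\PP$ and
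write $P[i]$ for its $i$th vertex and $P[i..j]$ for a subpath. We maintain two
integers $a(P)$ and $b(P)$, initially $0$ and $|P|+1$. The vertices of
$P[1..a(P)]$ are \emph{released}; these are the vertices that we will allow
ourselves to discard. The \emph{gap} of $P$ is $g(P)=b(P)-a(P)-1$, and $P$ is
\emph{active} if $g(P)\ge 1$. Initially no vertex is frozen. Two invariants hold
between the stages described below.
\begin{itemize}
\item[(I1)] No open link joins two released vertices.
\item[(I2)] If $b(P)\le|P|$, then $P$ holds a \emph{reservation}. This is a
link, not necessarily open, that was produced by Lemma~\ref{lem:link} and joins
$P[b(P)]$ to a released vertex of another path, called its \emph{foot}. The feet
of all reservations are distinct and frozen.
\end{itemize}

\emph{A stage.}
Let $h=t+1$ and let $U$ be the number of active paths at the beginning of the
stage. The \emph{window} of an active path $P$ consists of the
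$\lceil g(P)/2\rceil$ vertices that follow its released vertices. Each active
path carries out a binary search in its window. It keeps two positions $x<y$,
initially the positions just before and just after the window.

The searches proceed in parallel through $h$ applications of
Lemma~\ref{lem:link}. In each application, every active path $P$ with
$y-x\ge 2$ provides the source $P[x+1..\lfloor(x+y)/2\rfloor]$. There are two
kinds of targets:
\begin{itemize}
\item $2h$ copies of each window, except for the copies that were matched
earlier in the stage;
\item the set $\{v\}$ for each released vertex $v$ that is not frozen.
\end{itemize}
A path carries at most $2h+k\le 2k$ targets, as required. If the source of $P$
is matched by a link that begins at $P[j]$, then $P$ sets $y:=j$ and remembers
this link in place of any earlier one. Otherwise it sets
$x:=\lfloor(x+y)/2\rfloor$. After each application we freeze every vertex $v$
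whose target $\{v\}$ of the second kind was matched. Each application at least
halves $y-x-1$, so finally $y=x+1$.

Call an active path \emph{exhausted} if all copies of its window were matched.
The stage produces at most $hU$ links, so at most $U/2$ paths are exhausted.
We ignore the outcome of their searches. Every other active path $P$ does the
following.
\begin{itemize}
\item If $P$ remembers no link, it releases its whole window.
\item Otherwise it releases its vertices up to and including $P[y]$ and
freezes~$P[y]$. If the remembered link matched a target of the second kind, the
link is offered to $P$ itself as a reservation at position~$y$. If it matched a
copy of the window of a path $Q$ and ends at $Q[j]$, it is offered to $Q$ as a
reservation at position~$j$, with foot~$P[y]$.
\end{itemize}
A path that receives offers accepts one with the smallest position, in place of
its old reservation, and sets its value of $b$ to that position.

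Each new foot is frozen. Before the stage it was either not released or not
frozen, so it was not a foot, and it is the foot of only one offer. Thus (I2) is
preserved. For (I1), consider a vertex $u$ that is released in the stage and is
not frozen at its end. Then $u$ belonged to a source that remained unmatched in
some application of Lemma~\ref{lem:link}. Let $v$ be a released and unfrozen
vertex on another path. If $v$ was released before the stage, $\{v\}$ was an
unmatched target in that application. Otherwise $v$ lies in the window of a path
that is not exhausted, and a copy of this window was an unmatched target.
By Lemma~\ref{lem:link}(b), no open link joins $u$ and~$v$.

\emph{Progress.}
Gaps never grow. A path that releases its whole window or receives an offer has
its gap reduced to at most half. Every active path that is not exhausted causes
this to happen to itself or to another active path, and each path is affected in
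this way by at most $2h+1\le 3h$ paths. Hence at least $U/(6h)$ gaps are halved,
and the sum of $1+\log g(P)$ over the active paths drops by at least $U/(6h)$.
The sum is initially at most~$hN$. We execute $12h^2$ stages, after which at
most $N/2$ paths are active. There are $12h^3$ applications of
Lemma~\ref{lem:link}, so the final set $Z$ of frozen vertices has expected size
$O(t^3(N+n/k))$. Let $R=O(t^6)$ be a power of~2 that bounds the total number of
rounds in these applications.

\emph{The new paths.}
An inactive path $P$ has all vertices before position $b(P)$ released. Either it
holds a reservation, or all of its vertices are released and it holds none, in
which case we call it \emph{spent}. Choose $\rho\in\{1,\ldots,R\}$ publicly and
uniformly, and make each path a \emph{guest} or a \emph{host}, independently and
uniformly. An inactive guest $P$ \emph{moves} if it holds a reservation that was
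produced in round $\rho$ and has its foot on a host. Its \emph{tail} is the path
formed by $P[b(P)..|P|]$ and the reservation. By Lemma~\ref{lem:link}(a) and
(I2), the tails are disjoint.

Consider a host $Q$ on which $\ell\ge 1$ tails $T_1,\ldots,T_\ell$ have their
feet, at positions $f_1<\cdots<f_\ell$. We replace $Q$ and the corresponding
$\ell$ guests as follows. For each odd $i<\ell$, join $T_i$, $Q[f_i..f_{i+1}]$
and $T_{i+1}$ into one path. If $\ell$ is odd, join $T_\ell$ and
$Q[f_\ell..|Q|]$. If $\ell$ is even, retain $Q[f_\ell+1..|Q|]$, unless it is
empty. This lowers the number of paths by at least $\lceil\ell/2\rceil$.
Discard all spent paths that took no part in such a replacement, and retain all
other paths. The result is~$\PP'$.

The number of paths has dropped by at least the number of spent paths, and also
by at least half the number of moving guests. There are at least $N/4$ spent
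paths or at least $N/4$ inactive paths with a reservation, and each of the
latter moves with probability $1/(4R)$. This proves~(b).

Take $S=Z\setminus V(\PP')$, so that (c) holds. Every vertex of
$V(\PP)\setminus V(\PP')$ is released. A component of $H-V(\PP')-S$ therefore
consists of unfrozen vertices that are free or released. It contains released
vertices of at most one path of $\PP$, since a shortest connection within it
between released vertices of different paths would be an open link, contrary
to~(I1). Hence it lies within a single pocket of $\PP$ or within the union of
one path and the at most $k^2$ pockets adjacent to that path. It has at most
$k+k^3$ vertices, which proves~(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Begin with the fine system in which every vertex is a path. Given a fine system
with $N$ paths, apply Lemma~\ref{lem:join}. Then apply Lemma~\ref{lem:cover} to
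$H-V(\PP')$ and $S$, with $\Lambda=O(t^3R)$ so large that
$\EE|S|/\Lambda\le(N+n/k)/(64R)$. Add the resulting paths to $\PP'$ and cut all
paths into pieces of at most $k$ vertices. We obtain a fine system whose
expected number of paths is at most
\[
\Bigl(1-\frac1{64R}\Bigr)N+\frac nk\,t^{O(1)}.
\]
After $64Rt$ repetitions, the expected number of paths is at most
$n\exp(-t)+64R(n/k)t^{O(1)}=(n/k)t^{O(1)}$. The number of steps is $t^{O(1)}$.
\end{proof}

\section{Depth-First Search}

\subsection{Searching along a Path System}

\begin{lemma}\label{lem:search}
Let $\PP$ be a fine path system in $G$ with $N$ paths, in which a given start
vertex $s$ and each vertex of degree more than $k$ form paths by themselves.
Suppose that the path or pocket containing a given vertex can be listed in
time~$T\ge 1$. Then a DFS of $G$ that begins at $s$ can be carried out in
$(n+m)Tk^{O(1)}$ time with
\[
O\bigl(t^2(N+(n+m)/k)\bigr)+k^{O(1)}\log n
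\]
bits in addition to the space needed for the listing.
\end{lemma}

\begin{proof}
We first describe the search and then its representation.

\emph{The search.}
The white vertices of each path of $\PP$ will always form a subpath. Whenever
the search reaches a white covered vertex $v$, it continues along the path of
$v$ to the farther end of the white subpath. The vertices so discovered,
including $v$, form a \emph{run}. A run at least halves the white subpath, so
each path has at most $t+1$ runs.

On its way to $v$, the search may pass through a pocket. The free vertices
discovered on this way form the \emph{connector} of the run. The components of a
pocket without the connectors created so far are its \emph{fragments}.
With the current vertex $u$ on a run or a connector, the search takes one of two
actions.
\begin{enumerate}
\item If $u$ has a white covered neighbor $v$, move to $v$ and make a run.
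Failing this, if $u$ has a neighbor $w$ in a fragment $F$ such that some
$x\in F$ has a white covered neighbor $v$, move to $w$, follow the
lexicographically first shortest path in $F$ from $w$ to $x$, move to $v$ and
make a run.
\item If action~1 does not apply, search each white fragment adjacent to $u$ by
an ordinary DFS entered from~$u$. Then make $u$ black and return to its parent.
\end{enumerate}

We claim that between actions each fragment is entirely white or entirely black,
that it is black exactly if it has a black neighbor outside itself, and that no
black vertex has a white neighbor. In action~1 the fragment $F$ has a white
neighbor, so it is white and has no black neighbor. The connector may therefore
be followed, and the new fragments cut from $F$ satisfy the claim. In action~2
neither $u$ nor any fragment adjacent to $u$ has a white covered neighbor, and
vertices on connectors are not white. An ordinary DFS that enters a white
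fragment from $u$ thus visits exactly that fragment. Afterwards $u$ has no white
neighbor. This proves the claim and shows that the actions constitute a DFS.

The first tree begins with the run that consists of~$s$. We then step through
the vertices and begin a new tree with a run at each covered vertex that is
still white. What remains are the pockets that are entire components of~$G$.
Each of these is searched by an ordinary DFS from its smallest vertex.

\emph{The representation.}
A run together with its connector forms a downward path in the DFS forest, so
its vertices turn black in the reverse order of their discovery. For each run we
store a record with
\begin{itemize}
\item its first and last position on its path of $\PP$;
\item the position of the parent of its first vertex, if any, in the adjacency
array of that vertex;
\item the number of black vertices in the run and its connector;
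\item whether it has a connector and, if so, the rank of the first vertex $w$ of
the connector among the vertices of the pocket, the position of the parent of
$w$ in the adjacency array of $w$, and the number of earlier connectors in the
same pocket.
\end{itemize}
The records of a path whose vertices have degree at most $k$ occupy $O(t^2)$
bits. A vertex of degree $d>k$ has a single record, to which we add a pointer
into its adjacency array. This takes $O(t+\log d)=O(t+d/k)$ bits.

The color of a covered vertex can be read off the records of its path.
To reconstruct the state of a pocket $X$, inspect the at most $k^2$ edges that
leave it. An edge $\{x,v\}$ with $x\in X$ ends a connector exactly if $v$ is the
first vertex of a run that has a connector and the parent of $v$ is~$x$.
We thus learn the first and last vertices of all connectors in $X$ and the order
of their creation. Recomputing the shortest paths in this order yields the
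connectors themselves, and hence the fragments. The records give the colors on
the connectors, and the claim above gives the colors of the fragments.
The parent of any vertex on a run or connector is available as well.

The records are placed by static space allocation, much as in~\cite{Hag18}.
Divide the memory into cells of $\Theta(t^2)$ bits and give $1+\lfloor d/k\rfloor$
consecutive cells to each path, where $d$ is the maximum degree in $G$ of a
vertex on it. This makes $O(N+m/k)$ cells, which we arrange in the order of the
smallest vertices of the paths. Divide $V$ into blocks of $k$ consecutive
vertices. For each block write one \texttt{0} for each cell of a path whose
smallest vertex is in the block, followed by a \texttt{1}. The resulting
sequence has $O(N+(n+m)/k)$ bits. By Lemma~\ref{lem:select}, it tells us where
the cells of a block begin. The cells of a particular path are then found by
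listing the paths through the at most $k$ vertices of its block. Consequently
every access to a record and every reconstruction of a pocket takes $Tk^{O(1)}$
time and $k^{O(1)}$ words.

\emph{The running time.}
Every action discovers a vertex or makes one black, so there are $O(n)$ actions.
If $u$ has degree at most $k$, we test for action~1 by inspecting all of its
edges. Otherwise we resume at the stored pointer. This is correct because an
edge that does not permit action~1 will never do so later. A vertex of degree
more than $k$ also scans its adjacency array once upon its discovery, to locate
its parent. Action~2 scans the adjacency array of $u$ once and searches a
fragment when the scan reaches the smallest neighbor of $u$ in that fragment,
provided that the fragment was white before the action. This can be tested from
within the fragment, whose vertices have degree at most~$k$. Altogether we
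inspect $O(kn+m)$ edges, each in $Tk^{O(1)}$ time.
\end{proof}

\subsection{The Time-Space Tradeoff}

\begin{theorem}\label{thm:main}
There is a constant $C$ such that for every integer $r\ge 2$, a DFS of an
undirected graph with $n$ vertices and $m$ edges, beginning at any given vertex,
can be carried out in $O((n+m)2^{(\log r)^C})$ expected time with
\[
O\bigl((n+m)/r+2^{(\log r)^C}\log n\bigr)
\]
bits of working memory. The output is always correct, and the space bound holds
in the worst case.
\end{theorem}

\begin{proof}
Let $k$ be the smallest power of~2 with $k\ge\max\{16,r^2\}$. Then
$t=O(\log r)$, and for a sufficiently large constant $C$ all moderate quantities
that occur are $O(2^{(\log r)^C})$. If $2^{(\log r)^C}\ge n$, the standard
algorithm with $O(n\log n)$ bits satisfies the theorem. We may therefore assume
that the moderate quantities are $O(n)$.

Let $H$ be obtained from $G$ by deleting the start vertex and the at most $2m/k$
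vertices of degree more than~$k$. The neighbors in $H$ of a vertex of $H$ can be
listed in $O(k)$ time. Consider the procedure of Theorem~\ref{thm:sep} for $H$,
and let it mark the smallest vertex of each path. With a seed drawn according to
Lemma~\ref{lem:seed}, it produces a fine path system whose expected number of
paths is at most a known bound $B=(n/k)t^{O(1)}$. We count the marked vertices
by computing the labels one at a time, and we draw new seeds until the count is
at most~$2B$. By Markov's inequality, the expected number of attempts is at
most~2. Each attempt takes $n$ times a moderate amount of time.

Now fix the seed and add the deleted vertices as paths of one vertex each.
The resulting system satisfies the assumptions of Lemma~\ref{lem:search} with
$N\le 2B+2m/k+1$ and a moderate~$T$. The search takes $n+m$ times a moderate
amount of time. It uses a moderate number of words and
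$(n+m)t^{O(1)}/k=O((n+m)/r)$ further bits.
\end{proof}

\begin{corollary}
A DFS of an undirected graph with $n$ vertices and $m$ edges can be carried out
within each of the following bounds:
\begin{itemize}
\item[(a)] $O(n+m)$ expected time and $\epsilon(n+m)+O(\log n)$ bits, for every
fixed $\epsilon>0$;
\item[(b)] $n2^{(\log\log n)^{O(1)}}$ expected time and $O(n/(\log n)^a)$ bits,
for every fixed $a$, if $m\le n(\log n)^{O(1)}$;
\item[(c)] $n2^{O(\sqrt{\log n})}=n^{1+o(1)}$ expected time and
$O(n/2^{(\log n)^c})$ bits, if $m\le n2^{(\log n)^c}$, where $c>0$ is an
absolute constant.
\end{itemize}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main}, assuming without loss of generality that $C\ge 1$.
For~(a), take $r$ to be a sufficiently large constant. For~(b), take $r$ to be a
sufficiently large power of $\lceil\log n\rceil$. For~(c), take $c=1/(2C)$ and
$r=\lceil 2^{2(\log n)^c}\rceil$, so that $(\log r)^C=O(\sqrt{\log n})$.
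\end{proof}

\begin{thebibliography}{99}

\bibitem{AA88}
A.~Aggarwal and R.~J. Anderson.
A random NC algorithm for depth first search.
\emph{Combinatorica} 8 (1988), 1--12.

\bibitem{Asa14}
T.~Asano, T.~Izumi, M.~Kiyomi, M.~Konagaya, H.~Ono, Y.~Otachi, P.~Schweitzer,
J.~Tarui, and R.~Uehara.
Depth-first search using $O(n)$ bits.
In \emph{Proc.\ ISAAC 2014}, 553--564.

\bibitem{BCRS18}
N.~Banerjee, S.~Chakraborty, V.~Raman, and S.~R. Satti.
Space efficient linear time algorithms for BFS, DFS and applications.
\emph{Theory Comput.\ Syst.} 62 (2018).

\bibitem{BBRS98}
G.~Barnes, J.~F. Buss, W.~L. Ruzzo, and B.~Schieber.
A sublinear space, polynomial time algorithm for directed $s$-$t$ connectivity.
\emph{SIAM J. Comput.} 27 (1998), 1273--1282.

\bibitem{BH19}
T.~Baumann and T.~Hagerup.
Rank-select indices without tears.
In \emph{Proc.\ WADS 2019}.

\bibitem{BBF18}
N.~Ben-David, G.~E. Blelloch, J.~T. Fineman, P.~B. Gibbons, Y.~Gu, C.~McGuffey,
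and J.~Shun.
Implicit decomposition for write-efficient connectivity algorithms.
In \emph{Proc.\ IPDPS 2018}, 711--722.

\bibitem{CFHT20}
Y.-J. Chang, M.~Farach-Colton, T.-S. Hsu, and M.-T. Tsai.
Streaming complexity of spanning tree computation.
In \emph{Proc.\ STACS 2020}. arXiv:2001.07672.

\bibitem{CGS18}
J.~Choudhari, M.~Gupta, and S.~Sharma.
Nearly optimal space efficient algorithm for depth first search.
arXiv:1810.07259, 2018.

\bibitem{DHKP97}
M.~Dietzfelbinger, T.~Hagerup, J.~Katajainen, and M.~Penttonen.
A reliable randomized algorithm for the closest-pair problem.
\emph{J. Algorithms} 25 (1997), 19--51.

\bibitem{EKM25}
M.~Elberfeld, F.~Kammer, and J.~Meintrup.
Space-efficient depth-first search via augmented succinct graph encodings.
In \emph{Proc.\ ISAAC 2025}. arXiv:2504.19547.

\bibitem{EHK15}
A.~Elmasry, T.~Hagerup, and F.~Kammer.
Space-efficient basic graph algorithms.
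In \emph{Proc.\ STACS 2015}, 288--301.

\bibitem{GGQ23}
M.~Ghaffari, C.~Grunau, and J.~Qu.
Nearly work-efficient parallel DFS in undirected graphs.
arXiv:2304.09774, 2023.

\bibitem{Hag18}
T.~Hagerup.
Space-efficient DFS and applications: Simpler, leaner, faster.
arXiv:1805.11864, 2018. Journal version in \emph{Algorithmica} 82 (2020).

\bibitem{II86}
A.~Israeli and A.~Itai.
A fast and simple randomized parallel algorithm for maximal matching.
\emph{Inform.\ Process.\ Lett.} 22 (1986), 77--80.

\bibitem{IO20}
T.~Izumi and Y.~Otachi.
Sublinear-space lexicographic depth-first search for bounded treewidth graphs
and planar graphs.
In \emph{Proc.\ ICALP 2020}.

\bibitem{KKL16}
F.~Kammer, D.~Kratsch, and M.~Laudahn.
Space-efficient biconnected components and recognition of outerplanar graphs.
In \emph{Proc.\ MFCS 2016}. arXiv:1606.04679.

\bibitem{LMSV11}
S.~Lattanzi, B.~Moseley, S.~Suri, and S.~Vassilvitskii.
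Filtering: A method for solving graph problems in MapReduce.
In \emph{Proc.\ SPAA 2011}, 85--94.

\bibitem{Lub86}
M.~Luby.
A simple parallel algorithm for the maximal independent set problem.
\emph{SIAM J. Comput.} 15 (1986), 1036--1053.

\bibitem{MRSZ11}
Y.~M\'etivier, J.~M. Robson, N.~Saheb-Djahromi, and A.~Zemmari.
An optimal bit complexity randomized distributed MIS algorithm.
\emph{Distrib.\ Comput.} 23 (2011), 331--340.

\bibitem{PR07}
M.~Parnas and D.~Ron.
Approximating the minimum vertex cover in sublinear time and a connection to
distributed algorithms.
\emph{Theoret.\ Comput.\ Sci.} 381 (2007), 183--196.

\bibitem{Rei85}
J.~H. Reif.
Depth-first search is inherently sequential.
\emph{Inform.\ Process.\ Lett.} 20 (1985), 229--234.

\bibitem{RTVX11}
R.~Rubinfeld, G.~Tamir, S.~Vardi, and N.~Xie.
Fast local computation algorithms.
In \emph{Proc.\ ICS 2011}, 223--238.

\bibitem{Tar72}
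R.~Tarjan.
Depth-first search and linear graph algorithms.
\emph{SIAM J. Comput.} 1 (1972), 146--160.

\end{thebibliography}

\end{document}
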